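\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{THEOREM}[section]
\newtheorem{lemma}[theorem]{LEMMA}
\newtheorem{prop}[theorem]{PROPOSITION}
\newtheorem{remark}[theorem]{REMARK}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hac}{\mathcal H_{\rm ac}}
\title{Wave operators for the matrix Schr\"odinger operator on the half line with square integrable potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that modified wave operators exist and are complete for the half-line matrix Schr\"odinger operator, for every selfadjoint boundary condition and every selfadjoint potential in $\ell^2(L^1)\supset L^1+L^2$. The exponent $2$ is optimal. The modifier is the unitary part of the transmission matrix of the potential cut off at the classical position of the particle. We construct generalized Fourier maps and obtain the stationary formulae. For potentials with commuting values, in particular scalar ones, we show that Dollard's wave operators always exist in time average, and that they exist as strong limits under a logarithmic condition. An explicit potential in $L^2$ shows that this condition is sharp. Thus the theorems of Christ and Kiselev for $L^p$ potentials, $p<2$, are false at $p=2$ unless the modifier is changed.
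\end{abstract}

\section{Introduction}

This paper concerns the operator
\begin{equation}\label{H}
H\psi=-\psi''+V(x)\psi,\quad x>0,\qquad A^\dagger\psi'(0)-B^\dagger\psi(0)=0,
\end{equation}
in $L^2((0,\infty),\mathbf C^n)$. The $n\times n$ matrices $A,B$ satisfy
\begin{equation}\label{AB}
A^\dagger B=B^\dagger A,\qquad A^\dagger A+B^\dagger B>0,
\end{equation}
which covers all selfadjoint boundary conditions. Our standing assumption on the matrix potential is
\begin{equation}\label{V}
V(x)=V(x)^\dagger,\qquad \sum_{j=0}^\infty v_j^2<\infty,\qquad v_j:=\int_j^{j+1}\|V(x)\|\,dx .
\end{equation}
This class, $\ell^2(L^1)$, contains $L^1+L^2$ and hence every $L^p$ with $1\le p\le2$. When $V$ is diagonal, $H$ is a star graph with $n$ infinite edges and an arbitrary vertex coupling.

For $V\in L^1$, Weder \cite{We} proved that the wave operators exist, are complete, and equal $(F^\pm)^\dagger F_0$, where $F^\pm$ are the generalized Fourier maps of $H$ and $F_0$ is the cosine transform. The later works \cite{AW,We2} also assume integrability. For $V\in L^2$ the absolutely continuous spectrum is preserved, as shown by Deift and Killip \cite{DK} for $n=1$ and by Molchanov and Vainberg \cite{MV} for matrices. Pearson \cite{Pe} found potentials in $\bigcap_{p>2}L^p$ with no absolutely continuous spectrum, so scattering theory cannot go beyond $p=2$.

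For $n=1$, Christ and Kiselev \cite{CK} treated $L^1+L^p$ and $\ell^p(L^1)$ with $p<2$. They proved existence and completeness of the wave operators modified by the phase $(2k)^{-1}\int_0^{2kt}V$ of Dollard's type \cite{Do}, and of the ordinary ones when $\int_0^\infty V$ converges. At $p=2$, scattering is understood for Dirac and wave equations, where all waves have the same speed \cite{De04,De09a,Be,BD23}. For the Schr\"odinger evolution, the endpoint results known to us require extra logarithmic decay. Denisov \cite{De09b} obtained averaged limits when $V\log(2+x)\in L^2$. Denisov and Mohamed \cite{DM} obtained wave operators when, up to an integrable term, $V$ is the derivative of a function in a logarithmically weighted $L^2$ space. Denisov and Young \cite{DY} proved existence and completeness for Jacobi matrices of the Szeg\H o class whose Verblunsky coefficients satisfy $\log N\sum_{j=N}^{2N}|\gamma_j|^2\to0$. The method of \cite{CK} relies on almost everywhere asymptotics of eigenfunctions, and Denisov \cite{De26} has shown that these can fail for Dirac operators with $L^2$ potentials.

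Here we settle the endpoint. For $\pm t>0$, let $D(t,k)$ be the unitary part of the transmission matrix, at momentum $\pm k$, of the potential $V\mathbf 1_{[0,2k|t|]}$. Our main result, Theorem \ref{main}, states that under \eqref{AB} and \eqref{V} alone,
\[
\text{s-}\!\!\lim_{t\to\pm\infty}e^{itH}F_0^\dagger e^{-itk^2}D(t,k)F_0=(F^\pm)^\dagger F_0 ,
\]
and that these limits are unitary from $L^2$ onto the absolutely continuous subspace of $H$. To our knowledge this is new even for $n=1$. It gives a necessary and sufficient condition for the existence of the ordinary wave operators (Theorem \ref{crit}), and for $V\in L^1$ it gives back the wave operator theorem of \cite{We}. As there, completeness refers to the absolutely continuous subspace. Under \eqref{V} singular spectrum may be embedded in $(0,\infty)$ \cite{Si}.

When the values of $V$ commute, we also determine how far Dollard's modifier can replace $D$. It always can in time average, and it can without averaging if $\log N\sum_{j=N}^{2N}v_j^2\to0$ (Theorem \ref{dollard}). The latter statement is a continuum counterpart of the theorem of \cite{DY}. Boundedness of this quantity is not enough: Theorem \ref{counter} gives a conditionally integrable $V\in L^2$, of size $O((x\log x)^{-1/2})$, for which neither Dollard's limits nor the ordinary ones exist on any nonzero vector. We do not study Dollard modifiers for noncommuting potentials.

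Several ingredients have precedents. The monotonicity formula of Section 4 is a local matrix version of the sum rule used in \cite{DK}, and is analogous to the monotonicity of the entropy function of Bessonov and Denisov \cite{BD21}. Wave packets of width $\sqrt t$ are also used in \cite{DY}. The logarithmic accumulation of phase behind our counterexample is the mechanism of \cite{De26}. We arrange for it to occur at the position of the particle, for all momenta at the same time.

Section 2 fixes the notation. Section 3 defines $H$ and rewrites the Schr\"odinger equation as a first order system. In Section 4 we construct a substitute for the Jost solution, and in Section 5 we relate it to $D$. The generalized Fourier maps, the wave operators and the scattering matrix occupy Sections 6, 7 and 8. Section 9 treats Dollard's modifier.

\section{Notations and definitions}

We write $L^2=L^2((0,\infty),\mathbf C^n)$, with scalar product antilinear in the first entry, and $\mathbf H_1$ for the first Sobolev space. Functions on $(0,\infty)$ are extended by zero when needed. For matrices, $\|\cdot\|$, $\|\cdot\|_1$, $\|\cdot\|_2$ are the operator, trace and Hilbert--Schmidt norms, and $\im G=(G-G^\dagger)/2i$. We put $R(\lambda)=(H-\lambda)^{-1}$. The absolutely continuous subspace of $H$ is $\Hac$, with projector $P_{\rm ac}$. The Neumann Laplacian $H_0$ is diagonalized by
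\[
(F_0\psi)(k)=\sqrt{2/\pi}\int_0^\infty\cos(kx)\,\psi(x)\,dx .
\]

For real $k\ne0$ and a matrix function $f(x)$, let $\mathcal A_kf=\frac12\big(f(0)+f'(0)/(ik)\big)$. If $\im(f^\dagger f')=kI$ at $x=0$, then $(\mathcal A_kf)^\dagger\mathcal A_kf\ge I$. Let $f_X(k,x)$ be the solution of $-f''+V\mathbf 1_{[0,X]}f=k^2f$ that equals $e^{ikx}I$ for $x\ge X$. The transmission matrix, its unitary part and the modifier are
\begin{equation}\label{D}
T_X(k)=(\mathcal A_kf_X(k,\cdot))^{-1},\qquad D_X=T_X(T_X^\dagger T_X)^{-1/2},\qquad D(t,k)=D_{2k|t|}(\pm k),
\end{equation}
where $k>0$ and $\pm t>0$ in the last formula. They do not depend on $A,B$.

Throughout, $\delta>0$ is arbitrary but fixed, and
\[
\Omega=\{z:\re z>\delta,\ \im z>0\},\qquad z_*=\delta+1+i,\qquad \Delta_L=\{\zeta:|\zeta|<L,\ \im\zeta>0\}.
\]
We write $\eta=\im z$ and, for $t>0$, $\ep=t^{-1/2}$. Convergence in measure means convergence in measure on each compact interval $K$ of momenta. Constants may depend on $V,A,B,\delta$ and on the momentum $k$ or the interval $K$ under discussion.

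We fix an even $\chi\in C_0^\infty((-1,1))$ with $\chi\ge0$ and $\int\chi=1$, and we set
\[
\chi_t(k)=\ep^{-1}\chi(k/\ep),\qquad (\mathcal U_tg)(x)=(2it)^{-1/2}e^{ix^2/4t}g(x/2t).
\]
The operator $\mathcal U_t$ is unitary, both on the half line and on the line.

\section{Preliminary results}

\subsection{The Hamiltonian}

For $V=0$ the quadratic form of \eqref{H} is closed and bounded below on a closed subspace of $\mathbf H_1$ \cite[Section 4]{We}. Sobolev's inequality on the intervals $(j,j+1)$, together with $v_j\to0$, shows that $V$ is a relatively compact form perturbation. We let $H$ be the form sum. It is bounded below, its form norm is equivalent to the norm of $\mathbf H_1$, and its essential spectrum is $[0,\infty)$. Its domain consists of the $u\in\mathbf H_1$ with $-u''+Vu\in L^2$ that satisfy the boundary condition.

By \eqref{AB}, the map $(u_0,u_1)\mapsto B^\dagger u_0-A^\dagger u_1$ is onto $\mathbf C^n$ and has kernel $\{(A\xi,B\xi):\xi\in\mathbf C^n\}$. The form $\im u_0^\dagger u_1$ vanishes on this kernel, so
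\begin{equation}\label{lagr}
|\im u_0^\dagger u_1|\le C(|u_0|+|u_1|)\,|B^\dagger u_0-A^\dagger u_1| .
\end{equation}

\subsection{Harmonic functions}

We use the following classical facts; see \cite{Ga}. Bounded analytic functions and nonnegative harmonic functions in $\Omega$ have finite nontangential limits at almost every $k>\delta$. If $h\ge0$ is harmonic in $\Omega$ and $K\subset(\delta,\infty)$ is compact, then
\begin{equation}\label{H1}
\int_Kh(k+i\eta)\,dk\le C h(z_*),\qquad 0\le\eta\le1 .
\end{equation}
This follows from the Herglotz representation in the variable $(z-\delta)^2$. If $r$ is a matrix function analytic in $\Delta_{2L}$, $L\ge2$, with $\|r\|\le1$, then
\begin{equation}\label{H2}
1-\|r(\zeta)\|\ge c_L\,(1-\|r(i)\|)\im\zeta,\qquad \zeta\in\Delta_L .
\end{equation}
This is Harnack's inequality for $1-\re(\xi_1^\dagger r\xi_2)$, with $\xi_1,\xi_2$ unit vectors.

\subsection{The first order system}

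We write
\begin{equation}\label{dec}
V=q'+q^2+w,\qquad p:=\|q\|+\|w\|\in L^2\cap L^\infty,\qquad \lim_{x\to\infty}p(x)=0,
\end{equation}
with $q,w$ selfadjoint and $q$ locally absolutely continuous. One such decomposition is
\begin{equation}\label{can}
q(x)=-\int_x^{x+1}(x+1-y)V(y)\,dy,\qquad w(x)=\int_x^{x+1}V(y)\,dy-q(x)^2,
\end{equation}
for which $p\le C(v_j+v_{j+1})$ on $[j,j+1]$. Any decomposition \eqref{dec} may be used unless we say otherwise. The centered Hardy--Littlewood maximal function $p^*$ of $p$ is square integrable, and the Schwarz inequality gives
\begin{equation}\label{sqrt}
\int_0^xp=o(\sqrt x),\qquad x\to\infty .
\end{equation}
Put $\omega=2\|w\|/\delta^2$ and fix $x_0>0$ such that $\omega\le1$ on $[x_0,\infty)$.

Let $z\in\overline\Omega$, and let $u$ be a vector or matrix solution of $-u''+Vu=z^2u$. Define $a,b,E$ by
\[
u=e^{izx}(a+b),\qquad u'-qu=ize^{izx}(a-b),\qquad E=a^\dagger a-b^\dagger b .
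\]
A direct computation gives
\begin{gather}
a'=qb+\frac{w}{2iz}(a+b),\qquad b'=-2izb+qa-\frac w{2iz}(a+b),\notag\\
E'=-4\eta\, b^\dagger b-\frac{\eta}{|z|^2}(a+b)^\dagger w(a+b).\label{E}
\end{gather}
For real $z=k$, the flux $\im(u^\dagger u')=kE$ is constant. The term of \eqref{E} that contains $w$ is at most $\eta\omega(a^\dagger a+b^\dagger b)$. Therefore, on $[x_0,\infty)$,
\begin{equation}\label{Eineq}
E'\le\eta\omega E,\qquad (e^{-2\eta x}E)'\le-\eta e^{-2\eta x}(a^\dagger a+b^\dagger b).
\end{equation}
For vector solutions and $x_0\le Y\le X$, the first inequality implies
\[
|a(X)|^2+|b(Y)|^2\le e^{\eta\int_Y^X\omega}|a(Y)|^2+|b(X)|^2 .
\]
Thus $a(Y)$ and $b(X)$ determine the solution, and by counting dimensions they can be prescribed freely. For the matrix solution with $a(Y)=I$ and $b(X)=0$ we define
\[
\tau_{Y,X}(z)=a(X),\qquad\rho_{Y,X}(z)=b(Y),\qquad Z_{Y,X}=\begin{pmatrix}\tau_{Y,X}\\ \rho_{Y,X}\end{pmatrix}.
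\]
We omit the index $Y$ when $Y=x_0$. These functions are analytic in $\Omega$ and continuous in $\overline\Omega$, and
\begin{equation}\label{Z}
\|Z_{Y,X}\|^2\le e^{\eta\int_Y^X\omega},\qquad Z_{Y,X}^\dagger Z_{Y,X}=I\ \text{ if }\eta=0 .
\end{equation}
Given any solution, subtract the one that has the same $a(Y)$ and has $b(X)=0$. The inequality above yields
\begin{equation}\label{comp}
\left\|\begin{pmatrix}a(X)\\ b(Y)\end{pmatrix}-Z_{Y,X}\,a(Y)\right\|\le\|b(X)\| .
\end{equation}

The matrix $\tau_{Y,X}$ is invertible, by uniqueness for the Cauchy problem at $X$. So the solution that defines it has $E(X)>0$, and by \eqref{Eineq} it has $E>0$ on $[Y,X]$. Whenever a matrix solution has $E>0$, the matrix $a$ is invertible, $r=ba^{-1}$ satisfies $\|r\|<1$, and
\begin{equation}\label{ric}
r'=-2izr+q-rqr-\frac1{2iz}(I+r)w(I+r),\qquad a'=\Big[qr+\frac w{2iz}(I+r)\Big]a .
\end{equation}
In particular $\|r'+2izr\|\le Cp$ and $\|a'a^{-1}\|\le Cp$. For the solution that defines $\tau_{Y,X}$ we have $r(x)=\rho_{x,X}$ and $r(X)=0$. Hence
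\begin{equation}\label{rho}
\|\rho_{x,X}(z)\|\le C\int_x^Xe^{-2\eta(y-x)}p(y)\,dy\le\frac{Cp^*(x)}{\eta},
\end{equation}
where the first inequality also holds for $\eta=0$.

\section{The generalized Jost solution}

By Montel's theorem, $\rho_X$ converges in $\Omega$ to an analytic function $r_0$ along some sequence $X\to\infty$. Let $\Psi(z,x)$ be the solution with $a(x_0)=I$ and $b(x_0)=r_0(z)$. We denote the associated quantities by $a_\infty,b_\infty,E_\infty,r_\infty$.

By \eqref{Eineq}, the approximating solutions satisfy $\eta\int_{x_0}^Xe^{-2\eta x}(a^\dagger a+b^\dagger b)\le I$. So the columns of $\Psi$ lie in $\mathbf H_1$. For any nonzero vector solution in $\mathbf H_1$, the function $e^{-2\eta x}E$ is integrable and strictly decreasing on $[x_0,\infty)$, hence positive. In particular $a(x_0)\neq0$. It follows that the solutions in $\mathbf H_1$ are exactly the $\Psi\xi$, $\xi\in\mathbf C^n$, and that $E_\infty>0$ on $[x_0,\infty)$. Passing to the limit in \eqref{rho}, we get
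\begin{equation}\label{rinf}
\|r_\infty(x,z)\|\le Cp^*(x)/\eta,\qquad x\ge x_0 .
\end{equation}
For almost every $k>\delta$ the nontangential limit $r_0(k)$ exists. Then $\Psi(z,\cdot)$ and its derivative converge, locally uniformly, to a solution $\Psi(k,\cdot)$ and its derivative. This solution has $E=E_0(k):=I-r_0(k)^\dagger r_0(k)$.

For $x_0\le Y\le X$ we introduce
\[
\Gamma_{Y,X}(z)=\int_Y^X\Tr\Big[\Big(q+\frac w{2iz}\Big)\rho_{x,X}\Big]dx,\qquad
\Lambda_{Y,X}=-2\Gamma_{Y,X}-inz\int_Y^X\omega^2,\qquad h_{Y,X}=\re\Lambda_{Y,X}.
\]
By \eqref{ric} and Liouville's formula,
\begin{gather}
\det\tau_{Y,X}=\exp\Big(\frac1{2iz}\int_Y^X\Tr w+\Gamma_{Y,X}\Big),\label{det}\\
-h_{Y,X}=\log|\det\tau_{Y,X}|^2+\eta\int_Y^X\big(|z|^{-2}\Tr w-n\omega^2\big).\label{h}
\end{gather}
By \eqref{rho} and Young's inequality,
\begin{equation}\label{Lam}
|\Lambda_{Y,X}(z)|\le C(\eta^{-1}+|z|)\int_Y^Xp^2 .
\end{equation}

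\begin{lemma}\label{mono}
Suppose that a matrix solution has $E>0$ on a subinterval of $[x_0,\infty)$. Then
\[
\ell(x)=\log\det E(x)+\eta\int_{x_0}^x\big(|z|^{-2}\Tr w-n\omega^2\big)
\]
is nonincreasing there. Moreover, $h_{Y,X}\ge\|\rho_{Y,X}\|^2\ge0$ in $\overline\Omega$.
\end{lemma}

\begin{proof}
Put $\hat a=aE^{-1/2}$, $\hat b=bE^{-1/2}$ and $s=\|\hat b\|_2$. Since $\hat a^\dagger\hat a=I+\hat b^\dagger\hat b$, we have $\|\hat a\hat a^\dagger-I\|_1=s^2$ and $\|\hat a\|_2\le\sqrt n+s$. Consequently
\[
\|(\hat a+\hat b)(\hat a+\hat b)^\dagger-I\|_1\le4s^2+2\sqrt n\,s .
\]
As $\|w\|/|z|^2\le\omega/2\le1/2$, equation \eqref{E} gives
\[
\Tr(E^{-1}E')+\eta|z|^{-2}\Tr w\le\eta\big(-2s^2+\sqrt n\,\omega s\big)\le\eta n\omega^2 .
\]
This is $\ell'\le0$. If $b(X)=0$ and $a(X)$ is invertible, \eqref{h} shows that
\begin{equation}\label{drop}
0\le\ell(Y)-\ell(X)=h_{Y,X}+\log\det(I-\rho_{Y,X}^\dagger\rho_{Y,X}),
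\end{equation}
and the last assertion follows.
\end{proof}

The next lemma says that $E_\infty$ is almost conserved over distances of order $\eta^{-2}$.

\begin{lemma}\label{flux}
For almost every $k>\delta$ we have $\|r_0(k)\|<1$ and, for every $c>0$,
\[
\lim_{\eta\downarrow0}\ \sup_{x_0\le x\le c\eta^{-2}}\|E_\infty(x,k+i\eta)-E_0(k)\|=0 .
\]
\end{lemma}

\begin{proof}
By \eqref{Lam} and Harnack's theorem, we can thin out the sequence that defines $r_0$ so that $h_{Y,X}\to h_{Y,\infty}$ in $\Omega$ for each $Y=x_0,x_0+1,\dots$. The limits are nonnegative and harmonic, and $h_{Y,\infty}(z_*)\le C\int_Y^\infty p^2$. By \eqref{H1}, $\inf_Yh_{Y,\infty}(k)=0$ for almost every $k$.

Apply Lemma \ref{mono} and \eqref{drop} to the approximating solutions and let $X\to\infty$. For the function $\ell$ of $\Psi$ we obtain
\[
0\le\ell(Y)-\ell(x)\le h_{Y,\infty}+\log\det\big(I-r_\infty(Y)^\dagger r_\infty(Y)\big)\le h_{Y,\infty},\qquad x\ge Y .
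\]
The case $Y=x_0$ shows that $\|r_0(k)\|<1$ almost everywhere, because $h_{x_0,\infty}(k)$ is finite almost everywhere.

Let $z=k+i\eta$ with such a $k$. For fixed $Y$ we have $\ell(x_0)-\ell(Y)\to0$ as $\eta\downarrow0$, since $E_\infty(Y,z)\to E_0(k)>0$. Hence
\[
\limsup_{\eta\downarrow0}\ \sup_{x\ge x_0}\,\big(\ell(x_0)-\ell(x)\big)\le\inf_Yh_{Y,\infty}(k)=0 .
\]
By \eqref{sqrt}, $\eta\int_0^{c\eta^{-2}}p\to0$. Therefore the positive matrix $E_\infty(x_0)^{-1/2}E_\infty(x)E_\infty(x_0)^{-1/2}$ has determinant $1+o(1)$, uniformly for $x_0\le x\le c\eta^{-2}$. By \eqref{Eineq} its eigenvalues are at most $1+o(1)$. So they all tend to $1$.
\end{proof}

By the polar decomposition, for almost every $k>\delta$ there is a unique invertible matrix $N(k)$ such that
\begin{equation}\label{f}
f(k,x):=\Psi(k,x)N(k)\quad\text{satisfies}\quad \im(f^\dagger f')=kI,\quad\mathcal A_kf>0 .
\end{equation}
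The first condition means $N^\dagger E_0N=I$. We call $f$ the generalized Jost solution. Its columns span the limit, as $\eta\downarrow0$, of the space of $\mathbf H_1$ solutions at $k+i\eta$. So $f$ is independent of $\delta,x_0,q,w$, and it is defined for almost every $k>0$. We define $f(-k,x)$ as the complex conjugate of the solution $f(k,x)$ for the potential $\overline V$.

\section{The modifier}

We now study the solutions near $x=2kt$, at momenta within $O(\ep)$ of $k$. Put
\[
Z^t(k)=Z_{2kt}(k+i\ep),\qquad\tau^t(k)=\tau_{2kt}(k+i\ep).
\]
By \eqref{Z} and \eqref{sqrt}, these are bounded for large $t$, locally uniformly in $k$. A change of variables and Fubini's theorem show that, as $t\to\infty$,
\begin{equation}\label{adm}
\sqrt t\,p^*(2kt)\to0,\qquad\sqrt t\int_{|x-2kt|\le2\sqrt t}p(x)^2\,dx\to0,
\end{equation}
in $L^2((\delta,\infty),dk)$ and $L^1((\delta,\infty),dk)$ respectively. Call a sequence $t\to\infty$ admissible if \eqref{adm} holds along it for almost every $k>\delta$. Every sequence has an admissible subsequence. So it suffices to prove convergence in measure, or in norm, along admissible sequences.

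\begin{lemma}\label{local}
Let $t\to\infty$ along an admissible sequence. Put $z=k+\ep\zeta$, and let $\sup_x$ be taken over $|x-2kt|\le2\sqrt t$. For almost every $k>\delta$:
\begin{enumerate}
\item[(i)] $\rho_{2kt}(k+i\ep)\to r_0(k)$.
\item[(ii)] $\sup_x\|Z_x(z)-Z^t(k)\|\to0$, locally uniformly in $\im\zeta>0$, and also in $L^2((-1,1))$ as a function of real $\zeta$.
\item[(iii)] $\sup_x\|e^{-izx}\Psi(z,x)-\tau^t(k)\|\to0$ for $\im\zeta>0$. For each $L\ge2$ and large $t$, $\sup_x\|e^{-izx}\Psi(z,x)\|\le C_L/\im\zeta$ in $\Delta_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $k$ as in Lemma \ref{flux} and \eqref{adm}, and let $X=2kt$. By \eqref{Z} and \eqref{sqrt}, $\|Z_X(z)\|\le1+o(1)$ uniformly in $\overline{\Delta_{2L}}$. By \eqref{rinf} and \eqref{adm}, $r_\infty(X,z)\to0$ for $\im\zeta>0$. Inequality \eqref{comp} reads
\[
\left\|\begin{pmatrix}a_\infty(X,z)\\ r_0(z)\end{pmatrix}-Z_X(z)\right\|\le\|r_\infty(X,z)\|\,\|a_\infty(X,z)\| .
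\]
With \eqref{H2}, it first gives
\[
\|a_\infty(X,z)\|\le\frac{\|Z_X(z)\|}{1-\|r_\infty(X,z)\|}\le\frac{C_L}{\im\zeta},\qquad\zeta\in\Delta_L .
\]
For fixed $\zeta$ with $\im\zeta>0$ it then gives
\begin{equation}\label{atX}
\tau_X(z)-a_\infty(X,z)\to0,\qquad\rho_X(z)\to r_0(k),\qquad b_\infty(X,z)\to0 .
\end{equation}
This proves (i). Taking $\zeta=i$ and using Lemma \ref{flux}, we find that $Z^t(k)^\dagger Z^t(k)\to E_0+r_0^\dagger r_0=I$.

Let $\nu$ be the harmonic measure of $\Delta_{2L}$ at the point $i$. By the mean value property,
\[
\int\|Z_X(z)-Z^t(k)\|_2^2\,d\nu(\zeta)=\int\|Z_X(z)\|_2^2\,d\nu(\zeta)-\|Z^t(k)\|_2^2\le(n+o(1))-(n+o(1))\to0 .
\]
On $[-1,1]$ the measure $\nu$ dominates a positive multiple of Lebesgue measure. It also dominates a positive multiple of the harmonic measure at any other interior point, locally uniformly. As $L$ is arbitrary, (ii) holds for $x=X$. Since $e^{-izx}\Psi=(I+r_\infty)a_\infty$, so does (iii).

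It remains to vary $x$. The integral of $p$ over $|x-X|\le2\sqrt t$ is at most $4\sqrt t\,p^*(X)=o(1)$. In that interval \eqref{ric} gives, uniformly in $x$ and $\zeta$,
\[
a_\infty(x)=(I+o(1))\,a_\infty(X),\qquad\|r_\infty(x)\|\le e^{4\im\zeta}\big(\|r_\infty(X)\|+o(1)\big).
\]
This completes (iii). Let $x<x'$ lie in the same interval. By \eqref{ric} and \eqref{rho}, the solution that defines $Z_{x'}$ has $a(x)=\tau_{x'}+o(1)$ and $b(x)=o(1)$, uniformly in $\overline{\Delta_L}$. Then \eqref{comp} on $[x_0,x]$ gives $Z_x-Z_{x'}=o(1)$ uniformly. This completes (ii).
\end{proof}

\begin{prop}\label{mod}
As $t\to\infty$, in measure on $(\delta,\infty)$,
\begin{equation}\label{Dtau}
D(t,k)=\tau_{2kt}(k)N(k)+o(1)=\tau^t(k)N(k)+o(1).
\end{equation}
Moreover, if $g\in L^2$ and $g_t=D(t,\cdot)g$, then
\begin{equation}\label{slow}
\|\chi_t*g_t-g_t\|_{L^2(\mathbf R)}\to0 .
\end{equation}
\end{prop}

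\begin{proof}
Take an admissible sequence and put $k'=k+\ep\xi$. Lemma \ref{local}(ii), with $x=2k't$, gives for almost every $k$
\begin{equation}\label{shift}
\sup_{|\xi|\le1}\|Z^t(k')-Z^t(k)\|\to0,\qquad\int_{-1}^1\|Z_{2k't}(k')-Z^t(k')\|^2\,d\xi\to0 .
\end{equation}
Integrate the second relation over a compact interval of $k$. By bounded convergence and Fubini's theorem, $Z_{2kt}(k)-Z^t(k)\to0$ in $L^2_{\rm loc}((\delta,\infty))$. Along a further subsequence this holds almost everywhere.

For almost every $k$, with $X=2kt$, we then have $\rho_X(k)\to r_0(k)$. By \eqref{Z}, the matrix $U=\tau_X(k)N(k)$ satisfies $U^\dagger U\to I$. On $[0,X]$, the function $f_X(k,\cdot)$ is the solution with $a(X)=I-q(X)/2ik$ and $b(X)=q(X)/2ik$. By \eqref{comp},
\[
\tau_X\,a(x_0)=I+o(1),\qquad b(x_0)=\rho_X\,a(x_0)+o(1).
\]
Thus $a(x_0)U\to N$ and $b(x_0)U\to r_0N$. This means that the Cauchy data of $f_XU$ tend to those of $f$. In particular $T_X^{-1}U\to\mathcal A_kf$. This limit is positive definite, so $D_X=U+o(1)$. This proves \eqref{Dtau}.

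By density, and since $\delta$ is arbitrary, it suffices to prove \eqref{slow} when $g$ has compact support in $(\delta,\infty)$ and $g$, $Ng$ are bounded. Then $g_t-\tau^tNg\to0$ in $L^2$ by \eqref{Dtau}. For $\tau^tNg$ the assertion follows from the first relation in \eqref{shift}, bounded convergence, and the continuity of translations in $L^2$.
\end{proof}

\section{The generalized Fourier maps}

Let $\varphi(z,x)$ be the solution with $\varphi(z,0)=A$ and $\varphi'(z,0)=B$. We define the Jost matrix, the physical solutions and the Fourier maps by the formulae of \cite{We}, with the Jost solution replaced by \eqref{f}:
\begin{gather}
J(k)=f(-k,0)^\dagger B-f'(-k,0)^\dagger A,\qquad\psi^\pm(k,x)=\pm ik\,\varphi(k,x)J(\mp k)^{-1},\notag\\
(F^\pm\psi)(k)=\sqrt{2/\pi}\int_0^\infty\psi^\pm(k,x)^\dagger\psi(x)\,dx,\qquad k>0 .\label{F}
\end{gather}
Here $\psi\in L^2$ has bounded support. Complex conjugation replaces $(V,A,B)$ by $(\overline V,\overline A,\overline B)$, reverses time, and exchanges the two signs in \eqref{D} and \eqref{F}. From now on we therefore give proofs only for the upper sign.

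We first check that $J$ is invertible. Put $\mathcal J(z)=B^\dagger\Psi(z,0)-A^\dagger\Psi'(z,0)$, so that $J(-k)^\dagger=\mathcal J(k)N(k)$. Let $z$ lie in a bounded part of $\Omega$, let $|\xi|=1$, and let $u=\Psi\xi$. Then $u$ and $u'$ are uniformly bounded on $[0,x_0]$, and \eqref{E} gives
\[
\im u(0)^\dagger u'(0)=(1-|r_0(z)\xi|^2)\re z+O(\eta).
\]
By \eqref{lagr}, for some $c>0$,
\begin{equation}\label{Jlow}
|\mathcal J(z)\xi|\ge c\,(1-\|r_0(z)\|)-C\eta .
\end{equation}
So $\mathcal J(k)$ and $J(-k)$ are invertible for almost every $k>\delta$.

Now let $u=R(z^2)\psi$, $z\in\Omega$. To the right of the support of $\psi$ we have $u=\Psi(z,\cdot)d(z)$ for some $d(z)\in\mathbf C^n$. The Wronskian $\varphi(\bar z,\cdot)^\dagger u'-\varphi'(\bar z,\cdot)^\dagger u$ vanishes at $0$ and has derivative $-\varphi(\bar z,\cdot)^\dagger\psi$. For large $x$ it equals $-\mathcal J(z)d(z)$. Hence
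\begin{equation}\label{d}
d(z)=\mathcal J(z)^{-1}\int_0^\infty\varphi(\bar z,x)^\dagger\psi(x)\,dx,\qquad(F^+\psi)(k)=-ik\sqrt{2/\pi}\,N(k)^{-1}d(k),
\end{equation}
where $d(k)$ is the nontangential limit, which exists almost everywhere.

\begin{theorem}\label{fourier}
Assume \eqref{AB} and \eqref{V}. Then $F^\pm$ extend to partial isometries with initial space $\Hac$ and final space $L^2$. For every bounded Borel function $G$ we have $F^\pm G(H)=G(k^2)F^\pm$.
\end{theorem}

\begin{proof}
As $z\to k$ nontangentially, $R(z^2)\psi$ and its derivative converge locally uniformly. The limit $u$ solves $-u''+(V-k^2)u=\psi$, satisfies the boundary condition, and equals $\Psi(k,\cdot)d(k)$ for large $x$. We have $\im\psi^\dagger u=(\im u^\dagger u')'$, and the flux at $0$ vanishes by \eqref{lagr}. Therefore
\[
\frac{2k}\pi\im(\psi,R(k^2+i0)\psi)=\frac{2k^2}\pi\,d(k)^\dagger E_0(k)d(k)=|(F^+\psi)(k)|^2 .
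\]
The left side is the density, in the variable $k$, of the absolutely continuous part of the spectral measure of $\psi$. So for every Borel set $O\subset(0,\infty)$, with $O^2=\{k^2:k\in O\}$,
\[
\|\mathbf 1_OF^+\psi\|=\|\mathbf 1_{O^2}(H)P_{\rm ac}\psi\| .
\]
The negative spectrum is discrete, so $F^+$ extends to a partial isometry with initial space $\Hac$. The identity then holds for all $\psi\in L^2$. It implies $F^+\mathbf 1_{O^2}(H)=\mathbf 1_OF^+$, which gives the intertwining relation.

Let $g$ be orthogonal to the range of $F^+$. The range is invariant under every $\mathbf 1_O$, so $g(k)^\dagger(F^+\psi)(k)=0$ almost everywhere for each $\psi$. Let $\psi$ run through a countable dense subset of $L^2((0,1),\mathbf C^n)$. We find that $\varphi(k,\cdot)J(-k)^{-1}g(k)=0$ on $(0,1)$ for almost every $k$. By \eqref{AB}, $g=0$.
\end{proof}

\section{The wave operators}

\subsection{The wave packets}

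\begin{lemma}\label{packet}
Let $\psi\in L^2$ have bounded support. Then, in measure on $(0,\infty)$,
\[
\chi_t*(\mathcal U_t^\dagger e^{-itH}\psi)-D(t,\cdot)F^+\psi\to0,\qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $\psi$, and take an admissible sequence. Fix $k>\delta$ for which \eqref{adm} and Lemmas \ref{flux} and \ref{local} hold, and for which
\begin{equation}\label{mu}
\mu([k^2-s,k^2+s])\le Cs,\qquad s>0 .
\end{equation}
Almost every $k>\delta$ has these properties. Consider the scalar function
\[
\phi(x)=\big(\mathcal U_t\chi_t(\cdot-k)\big)(x)=e^{i(kx-k^2t)}\Phi(\ep(x-2kt)),\qquad\Phi(y)=(2i)^{-1/2}e^{iy^2/4}\chi(y/2).
\]
It is supported in $|x-2kt|\le2\sqrt t$. Write $\langle\phi,u\rangle=\int\bar\phi\,u\in\mathbf C^n$, so that $\langle\phi,u\rangle=(\chi_t*\mathcal U_t^\dagger u)(k)$. By \eqref{Dtau} and \eqref{d}, it suffices to prove
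\begin{equation}\label{goal}
\langle\phi,e^{-itH}\psi\rangle=-ik\sqrt{2/\pi}\,\tau^t(k)d(k)+o(1).
\end{equation}
Choose $\theta\in C_0^\infty((-1,1))$ with $0\le\theta\le1$ and $\theta=1$ on $[-\frac12,\frac12]$. For fixed $L\ge2$, let $\theta_t(\lambda)=\theta((\sqrt\lambda-k)/(L\ep))$ if $\lambda>0$, and $\theta_t(\lambda)=0$ otherwise. We split $\psi$ by means of $\theta_t(H)$.

\emph{Energies far from $k^2$.} We have $\|\phi''+k^2\phi\|\le C\ep^{1/2}$, and $\phi,\phi'$ are uniformly bounded. Insert \eqref{dec}, integrate the term with $q'$ by parts, and use the second limit in \eqref{adm}. For $u$ in the domain of $H$ this gives
\[
|\langle\phi,(H-k^2)u\rangle|\le C\ep^{1/2}\|u\|_{\mathbf H_1}.
\]
Take $u=G(H)e^{-itH}\psi$ with $G(\lambda)=(1-\theta_t(\lambda))/(\lambda-k^2)$. By \eqref{mu}, for large $t$,
\[
\|u\|_{\mathbf H_1}^2\le C\int_{|\lambda-k^2|\ge kL\ep/2}\frac{1+|\lambda|}{(\lambda-k^2)^2}\,d\mu(\lambda)\le\frac C{L\ep}.
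\]
Hence, with $C$ independent of $L$,
\begin{equation}\label{far}
|\langle\phi,(1-\theta_t(H))e^{-itH}\psi\rangle|\le CL^{-1/2}.
\end{equation}

\emph{Energies near $k^2$.} Extend $\theta(\cdot/L)$ to a function $\tilde\theta\in C_0^\infty(\{|\zeta|<L\})$ with $|\bar\partial\tilde\theta|\le C_L|\im\zeta|^2$. Put $z=k+\ep\zeta$. For real $\lambda$ and large $t$, the function $2z\ep e^{-itz^2}/(\lambda-z^2)$ has at most one pole in $|\zeta|<L$. It lies at $z=\sqrt\lambda$, and its residue in $\zeta$ is $-e^{-it\lambda}$. As in the Helffer--Sj\"ostrand calculus, the Cauchy--Pompeiu formula and the spectral theorem give
\begin{equation}\label{HS}
\langle\phi,\theta_t(H)e^{-itH}\psi\rangle=\frac1\pi\int_{\mathbf C}\bar\partial\tilde\theta(\zeta)\,2z\,G_t(\zeta)\,d^2\zeta,\qquad G_t(\zeta)=\ep e^{-itz^2}\langle\phi,R(z^2)\psi\rangle .
\end{equation}

Suppose first that $\im\zeta<0$. We have $|\lambda-z^2|\ge c_L|\im\zeta|(|\lambda-k^2|+\ep)$. So \eqref{mu} gives $\|R(z^2)\psi\|\le C_L\ep^{-1/2}/|\im\zeta|$. Since $\|\phi\|=C\ep^{-1/2}$,
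\[
|G_t(\zeta)|\le C_L\,e^{-k\sqrt t\,|\im\zeta|}/|\im\zeta| .
\]
The lower half plane therefore contributes $o(1)$ to \eqref{HS}.

Suppose now that $\im\zeta>0$. For large $t$ the support of $\phi$ lies to the right of that of $\psi$. The substitution $x=2kt+y\sqrt t$ gives
\[
G_t(\zeta)=\int\overline{\Phi(y)}\,e^{i\zeta y-i\zeta^2}\,e^{-izx}\Psi(z,x)\,d(z)\,dy .
\]
By \eqref{d}, \eqref{Jlow}, and \eqref{H2} applied to $r_0$, we have $|d(z)|\le C_L/\im\zeta$ for large $t$. Lemma \ref{local}(iii) now shows that $|G_t(\zeta)|\le C_L(\im\zeta)^{-2}$, and that $G_t(\zeta)-m(\zeta)\tau^t(k)d(k)\to0$ for each $\zeta$, where
\[
m(\zeta)=\int\overline{\Phi(y)}\,e^{i\zeta y-i\zeta^2}dy=\frac{e^{i\pi/4}}{\sqrt2}\int\chi(y/2)\,e^{-i(\zeta-y/2)^2}dy .
\]
The function $m$ is entire. By dominated convergence and Stokes' theorem,
\begin{equation}\label{near}
\langle\phi,\theta_t(H)e^{-itH}\psi\rangle=\frac k{\pi i}\Big(\int_{\mathbf R}\theta(\xi/L)m(\xi)\,d\xi\Big)\tau^t(k)d(k)+o(1).
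\end{equation}
On the real line $m$ is a Schwartz function, and Fresnel's integral gives $\int m=\sqrt{2\pi}$. Combine \eqref{far} and \eqref{near}, let $t\to\infty$, and then let $L\to\infty$. This proves \eqref{goal}.
\end{proof}

\subsection{Existence and completeness}

\begin{theorem}\label{main}
Assume \eqref{AB} and \eqref{V}, and let $D$ be given by \eqref{D}. Then the strong limits
\[
W_\pm=\lim_{t\to\pm\infty}e^{itH}F_0^\dagger e^{-itk^2}D(t,k)F_0
\]
exist and are unitary from $L^2$ onto $\Hac$. They satisfy
\[
W_\pm=(F^\pm)^\dagger F_0,\qquad e^{isH}W_\pm=W_\pm e^{isH_0},\quad s\in\mathbf R .
\]
Moreover, for every $\psi\in\Hac$,
\begin{equation}\label{pos}
\lim_{t\to+\infty}\big\|e^{-itH}\psi-\mathcal U_tD(t,\cdot)F^+\psi\big\|=0 .
\end{equation}
In particular, $2t\,|(e^{-itH}\psi)(2kt)|^2\to|(F^+\psi)(k)|^2$ in $L^1((0,\infty),dk)$.
\end{theorem}

\begin{proof}
Let $g\in L^2$, let $g_t=D(t,\cdot)g$, and let $\psi\in L^2$ have bounded support. By \eqref{slow},
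\[
(e^{itH}\mathcal U_tg_t,\psi)=\big(g,\,D(t,\cdot)^\dagger[\chi_t*(\mathcal U_t^\dagger e^{-itH}\psi)]\big)+o(1).
\]
The second entry on the right is bounded in $L^2$ and tends to $F^+\psi$ in measure, by Lemma \ref{packet}. So it tends to $F^+\psi$ weakly. Thus $e^{itH}\mathcal U_tg_t\to(F^+)^\dagger g$ weakly. By Theorem \ref{fourier} the limit has norm $\|g\|$, and so the convergence is strong. Taking $g=F^+\psi$ with $\psi\in\Hac$ proves \eqref{pos}.

Let $\mathcal F$ be the unitary Fourier transform on the line, and let $u_t=\mathcal F^{-1}e^{-itk^2}g_t$. The explicit kernel of the free evolution gives $u_t=\mathcal U_t\mathcal Fe^{iy^2/4t}\mathcal F^{-1}g_t$. Since $\chi\ge0$,
\[
|e^{iy^2/4}-1|\le C\min(1,y^2)\le C'\Big(1-\int\chi(\xi)\cos(\xi y)\,d\xi\Big).
\]
Plancherel's theorem and \eqref{slow} now give
\[
\|u_t-\mathcal U_tg_t\|_{L^2(\mathbf R)}\le C\|g_t-\chi_t*g_t\|_{L^2(\mathbf R)}\to0 .
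\]
We have $(F_0^\dagger e^{-itk^2}g_t)(x)=u_t(x)+u_t(-x)$, and $\mathcal U_tg_t$ vanishes for $x<0$. Hence $F_0^\dagger e^{-itk^2}g_t-\mathcal U_tg_t\to0$ in $L^2$, and $W_+=(F^+)^\dagger F_0$. The remaining assertions follow from Theorem \ref{fourier}.
\end{proof}

\subsection{Other modifiers}

Let $M(t,k)$ be unitary matrices, measurable in $k$, and put $W^M(t)=e^{itH}F_0^\dagger e^{-itk^2}M(t,k)F_0$. Theorem \ref{main} gives, for all $\psi,g\in L^2$,
\begin{equation}\label{dist}
\|W^M(t)\psi-(F^\pm)^\dagger g\|=\|D(t,\cdot)^\dagger M(t,\cdot)F_0\psi-g\|+o(1),\qquad t\to\pm\infty .
\end{equation}

\begin{theorem}\label{crit}
Assume \eqref{AB} and \eqref{V}. Suppose that $M(t+s,k)-M(t,k)\to0$ as $t\to\pm\infty$, for all $s$ and $k$. Then $W^M(t)$ converges strongly as $t\to\pm\infty$ if and only if $D(t,\cdot)^\dagger M(t,\cdot)$ converges in measure to some $\Xi_\pm$. In that case the limit is $(F^\pm)^\dagger\Xi_\pm F_0$, and its range is $\Hac$.

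In particular, the ordinary wave operators of the pair $H,H_0$ exist if and only if $D(t,\cdot)$ converges in measure. This does not depend on the boundary condition, and they are complete whenever they exist.
\end{theorem}

\begin{proof}
Sufficiency and the formula for the limit follow from \eqref{dist}. The range is $\Hac$ because $\Xi_\pm(k)$ is unitary. Conversely, by the hypothesis on $M$, a strong limit intertwines $H_0$ and $H$. So it maps each $\psi$ to a vector of $\Hac$, which has the form $(F^\pm)^\dagger g$. By \eqref{dist} the multiplication operators $D^\dagger M$ converge strongly, and hence in measure.
\end{proof}

\begin{remark}{\rm
If $V\in L^1$, then $f_X(k,\cdot)$ tends to the usual Jost solution $f_\infty(k,\cdot)$, and $D_X(k)$ has a limit $D_\infty(k)$, for every real $k\ne0$. The proof of Proposition \ref{mod} shows that $f=f_\infty D_\infty$. So $D_\infty(\pm k)F^\pm$ are the Fourier maps of \cite{We}, and Theorem \ref{crit} with $M=I$ reduces to \cite[Theorem 7.3]{We}.

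If $H_0$ and $F_0$ are replaced by the Dirichlet Laplacian and the sine transform, as in \cite{CK}, the limits in Theorem \ref{main} are only multiplied by $\mp i$. So all our statements on existence and nonexistence hold for that choice too.}
\end{remark}

\section{The scattering operator and the scattering matrix}

Define $\mathcal S=W_+^\dagger W_-$ and, for almost every $k>0$, $S(k)=-J(-k)J(k)^{-1}$.

\begin{theorem}
Assume \eqref{AB} and \eqref{V}. Then $\mathcal S$ is unitary, $S(k)$ is unitary almost everywhere, and $F_0\mathcal SF_0^\dagger$ is multiplication by $S(k)$.
\end{theorem}

\begin{proof}
By Theorems \ref{fourier} and \ref{main}, $F_0\mathcal SF_0^\dagger=F^+(F^-)^\dagger$ is unitary. Since $\psi^-=\psi^+S$, we have $(F^-\psi)(k)=S(k)^\dagger(F^+\psi)(k)$ for $\psi$ of bounded support. This extends to all $\psi\in L^2$ by taking almost everywhere convergent subsequences. So the unitary operator $F^-(F^+)^\dagger$ is multiplication by $S(k)^\dagger$.
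\end{proof}

\section{The Dollard wave operators}

In this section the matrices $V(x)$ commute with one another, and
\begin{equation}\label{M}
M(t,k)=\exp\Big(\mp\frac i{2k}\int_0^{2k|t|}V(x)\,dx\Big),\qquad\pm t>0 .
\end{equation}
The boundary condition is still arbitrary. By \eqref{dist} we only have to compare $M$ with $D$, and neither involves $A,B$. A constant unitary matrix diagonalizes $V$, and with it $M$ and $D$. So in the computations we may take $n=1$.

\subsection{The phase correction}

Let $\gamma_X=\exp\Gamma_{x_0,X}$. By \eqref{dec}, $\int_0^XV-\int_{x_0}^Xw$ has a limit $c_0$ as $X\to\infty$. Put $\kappa(k)=e^{ic_0/2k}N(k)$. From \eqref{Dtau}, \eqref{det} and \eqref{sqrt} we obtain, in measure as $t\to\infty$,
\begin{equation}\label{MD}
\overline{M(t,k)}D(t,k)=\kappa(k)\gamma_{2kt}(k)+o(1)=\kappa(k)\gamma_{2kt}(k+i\ep)+o(1).
\end{equation}
For $x_0\le Y\le X$, the solution that defines $\tau_X$ has $a(Y)=\tau_X/\tau_{Y,X}$ and $b(Y)=\rho_{Y,X}a(Y)$. So \eqref{comp} on $[x_0,Y]$ gives
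\begin{equation}\label{mult}
\big|\gamma_Y\,e^{\Gamma_{Y,X}}/\gamma_X-1\big|\le|\rho_{Y,X}| .
\end{equation}

We next use Kolmogorov's argument for conjugate functions. Since $\re\Lambda_{Y,X}\ge0$, we have $|\Lambda_{Y,X}|^{1/2}\le\sqrt2\re\Lambda_{Y,X}^{1/2}$. Then \eqref{H1} and \eqref{Lam} give
\[
\int_K|\Lambda_{Y,X}(k+i\eta)|^{1/2}dk\le C\Big(\int_Y^\infty p^2\Big)^{1/2},\qquad0\le\eta\le1 .
\]
Also $|\rho_{Y,X}|^2\le|\Lambda_{Y,X}|$ by Lemma \ref{mono}. By \eqref{mult}, $(\gamma_Y/\gamma_X)(k+i\eta)\to1$ in measure as $Y\to\infty$, uniformly in $X\ge Y$ and $0\le\eta\le1$. As $|\gamma_X(k)|\le1$ for real $k$, the functions $\gamma_X(k)$ converge in measure to some $\gamma(k)$. As each $\gamma_Y$ is continuous in $\overline\Omega$, we even have
\begin{equation}\label{gamma}
\gamma_X(k+i\eta)\to\gamma(k)\quad\text{in measure, as }X\to\infty\text{ and }\eta\to0 .
\end{equation}

This does not allow us to put $X=2kt$, which depends on $k$. It does after averaging in time, because the substitution $X=2ks$ gives
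\[
\frac1t\int_{x_0/2\delta}^t\int_K|\gamma_{2ks}(k)-\gamma(k)|^2\,dk\,ds\le\frac1{2\delta t}\int_{x_0}^{2t\max K}\!\!\int_K|\gamma_X(k)-\gamma(k)|^2\,dk\,dX\to0 .
\]
With $\Theta=\kappa\gamma$, equation \eqref{MD} yields
\begin{equation}\label{mean}
\frac1t\int_0^t\int_K\big|\overline{M(s,k)}D(s,k)-\Theta(k)\big|^2\,dk\,ds\to0 .
\end{equation}
In particular $|\Theta|=1$ and $\gamma\ne0$ almost everywhere, and $\Theta$ is independent of $\delta,x_0,q,w$.

Finally, let $Y=Y(t)\in[\delta t,2\delta t]$ be such that $\rho_{Y,2kt}(k+i\ep)\to0$ for all $k>\delta$. Then \eqref{MD}, \eqref{mult} and \eqref{gamma} give, in measure,
\begin{equation}\label{key}
\overline{M(t,k)}D(t,k)=\Theta(k)\exp\Gamma_{Y,2kt}(k+i\ep)+o(1).
\end{equation}
This holds equally along any sequence $t\to\infty$.

\begin{theorem}\label{dollard}
Assume \eqref{AB} and \eqref{V}, suppose that the values of $V$ commute, and let $M$ be given by \eqref{M}. There are unitary operators $W^M_\pm:L^2\to\Hac$ such that
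\begin{equation}\label{ces}
\lim_{t\to\infty}\frac1t\int_0^t\|W^M(\pm s)\psi-W_\pm^M\psi\|^2\,ds=0,\qquad\psi\in L^2 .
\end{equation}
If in addition
\begin{equation}\label{log}
\lim_{N\to\infty}\ \log N\sum_{j=N}^{2N}v_j^2=0,
\end{equation}
then $W^M(t)\to W^M_\pm$ strongly as $t\to\pm\infty$.
\end{theorem}

\begin{proof}
Equations \eqref{dist} and \eqref{mean} prove \eqref{ces}, with $W_+^M=(F^+)^\dagger\Theta^\dagger F_0$.

Assume \eqref{log} and use the decomposition \eqref{can}. Since $p^*\in L^2$, we can choose $Y\in[\delta t,2\delta t]$ with $\sqrt t\,p^*(Y)\to0$. By \eqref{rho}, formula \eqref{key} applies. So it suffices to show that $\Lambda_{Y,2kt}(k+i\ep)\to0$ in measure on $K=[k_1,k_2]\subset(\delta,\infty)$. Put
\[
X=2kt,\qquad X'=2k_2t,\qquad\eta_0=\min(1,k_1-\delta),\qquad\sigma=\int_Y^{X'}p^2=o(1/\log t).
\]
Let $z=k+i\eta$ with $\ep\le\eta\le\eta_0$. By \eqref{rho} and \eqref{adm}, outside a set of $k$ of measure $o(1)$ we have $|\rho_{X,X'}(z)|\le Cp^*(X)/\eta\le1/2$ for all such $\eta$.

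Consider the solution with $a(Y)=1$ and $b(X')=0$. By \eqref{comp},
\[
E(X)\le|a(X)|^2\le|\tau_{Y,X}|^2\,(1-|\rho_{X,X'}|)^{-2}.
\]
The inequality $\ell(X)\ge\ell(X')$ of Lemma \ref{mono}, together with \eqref{h}, therefore gives
\[
h_{Y,X}(z)\le h_{Y,X'}(z)+Cp^*(X)/\eta .
\]
The function $\Lambda_{Y,X}$ has nonnegative real part in the disc of radius $\eta$ about $z$. Hence $|\Lambda_{Y,X}'(z)|\le2h_{Y,X}(z)/\eta$. Integrating from $\eta_0$ down to $\ep$, and using \eqref{Lam} at $\eta_0$, we find
\[
|\Lambda_{Y,X}(k+i\ep)|\le C\sigma+2\int_\ep^{\eta_0}h_{Y,X'}(k+i\eta)\,\frac{d\eta}\eta+C\sqrt t\,p^*(2kt).
\]
The points $Y$ and $X'$ do not depend on $k$. By \eqref{H1} and \eqref{Lam}, the middle term has $L^1(K)$ norm at most $C\sigma\log t\to0$. The last term tends to zero in measure by \eqref{adm}.
\end{proof}

\subsection{A square integrable potential without wave operators}

Let $t_j=e^{j^2}$ for $j\ge2$. The intervals $[t_j/j,\,jt_j]$ are disjoint. Define
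\begin{equation}\label{ex}
V(x)=\frac{1}{j\sqrt x}\cos\Big(\frac{x^2}{2t_j}\Big)I\quad\text{if }\ t_j/j\le x\le jt_j,\qquad V(x)=0\quad\text{otherwise}.
\end{equation}
Then $\int\|V\|^2\le\sum2j^{-2}\log j<\infty$. On the support of $V$ we have $\|V(x)\|\le\sqrt2\,(x\log x)^{-1/2}$, so the quantity in \eqref{log} is bounded. By the second mean value theorem, the integral of $V$ over any subinterval of $[t_j/j,jt_j]$ is $O(\sqrt{j/t_j})$. So $\int_0^\infty V$ converges as an improper integral.

The local frequency of $V$ at $x=2kt_j$ is $2k$. Thus at time $t_j$ every momentum is in resonance with the potential at its own classical position.

\begin{theorem}\label{counter}
Let $V$ be given by \eqref{ex}, and let $A,B$ satisfy \eqref{AB}. For every nonzero $\psi\in L^2$, neither $W^M(t)\psi$ nor $e^{itH}e^{-itH_0}\psi$ has a limit as $t\to+\infty$, or as $t\to-\infty$.
\end{theorem}

\begin{proof}
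Use the decomposition $q=0$, $w=V$. Fix $k>\delta$ and put
\[
t=t_j,\quad Y=\delta t,\quad X=2kt,\quad z=k+i\ep,\quad\beta(x)=2zt-x=X-x+2i\sqrt t .
\]
For large $j$ we have $[Y,X]\subset[t/j,jt]$. On $[Y,X]$, $|V|\le C\ep/j$ and $2\sqrt t\le|\beta|\le Ct$. By \eqref{rho}, $\rho_{Y,X}(z)=O(1/j)$, so \eqref{key} applies. We claim that
\begin{equation}\label{claim}
\lim_{j\to\infty}\Gamma_{Y,X}(z)=-\frac i{64k^3}.
\end{equation}

Since $|\beta(x)|\le(1+\ep|y-x|)\,|\beta(y)|$,
\begin{equation}\label{weight}
\int_x^Xe^{-2\ep(y-x)}|\beta(y)|^{-l}\,dy\le C\sqrt t\,|\beta(x)|^{-l},\qquad l=1,2 .
\end{equation}
By \eqref{ric}, the function $r(x)=\rho_{x,X}(z)$ solves
\[
r(x)=\frac1{2iz}\int_x^Xe^{2iz(y-x)}V(y)(1+r(y))^2\,dy .
\]
Let $r_1$ be the right side with $(1+r)^2$ replaced by $1$. Split the cosine into exponentials and integrate by parts once. The phase $2zy+y^2/2t$ has derivative bounded away from zero, and it contributes $O(\ep/j)$. The phase $2zy-y^2/2t$ has derivative $\beta(y)/t$. For it we use
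\[
\Big|\frac d{dy}\,\frac t{\sqrt y\,\beta(y)}\Big|\le\frac{C\sqrt t}{|\beta(y)|^2},\qquad e^{-2\ep(X-x)}\le\frac{Ct}{|\beta(x)|^2},
\]
together with \eqref{weight}. The result is
\begin{equation}\label{r1}
r_1(x)=\frac{t\,e^{-ix^2/2t}}{4zj\sqrt x\,\beta(x)}+O\Big(\frac\ep j+\frac t{j|\beta(x)|^2}\Big),\qquad Y\le x\le X .
\end{equation}
In particular $\sup|\beta r_1|\le C\sqrt t/j$. Since $|r|<1$, inequality \eqref{weight} gives $\sup|\beta(r-r_1)|\le Cj^{-1}\sup|\beta r|$. For large $j$ it follows that
\begin{equation}\label{r2}
|r(x)-r_1(x)|\le\frac{C\sqrt t}{j^2|\beta(x)|}.
\end{equation}

Insert \eqref{r1} and \eqref{r2} into $\Gamma_{Y,X}=(2iz)^{-1}\int_Y^XVr$. We have $\int_Y^X|\beta|^{-2}\le C\ep$ and $\int_Y^X|\beta|^{-1}\le C\log t=Cj^2$. Hence
\[
\Gamma_{Y,X}(z)=\frac1{16iz^2j^2}\int_Y^X\frac{t\,(1+e^{-ix^2/t})}{x\,\beta(x)}\,dx+O(1/j).
\]
The part of the integral that contains $e^{-ix^2/t}$ is $O(\ep)$, by one more integration by parts. The other part is
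\[
\frac1{2z}\int_Y^X\Big(\frac1x+\frac1{\beta(x)}\Big)dx=\frac{\log t}{4z}+O(1)=\frac{j^2}{4z}+O(1).
\]
This proves \eqref{claim}.

Since $\delta$ is arbitrary, \eqref{key}, \eqref{claim} and \eqref{dist} give
\[
\lim_{j\to\infty}W^M(t_j)\psi=W_+^M\,F_0^\dagger\,e^{i/(64k^3)}F_0\psi .
\]
The multiplier equals $1$ only on a countable set. So for $\psi\ne0$ this limit differs from $W_+^M\psi$, which by \eqref{ces} is the only possible limit of $W^M(t)\psi$. Hence $W^M(t)\psi$ does not converge.

Finally, $\int_0^\infty V$ converges, so $M(t,k)$ tends to a unimodular function $M_\infty(k)$. Thus $e^{itH}e^{-itH_0}\psi=W^M(t)F_0^\dagger\overline{M_\infty}F_0\psi+o(1)$ does not converge either.
\end{proof}

\end{document}
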